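# Non-displaceable toric fibres by finite-dimensional Morse theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya, Oh, Ohta and Ono proved that every compact symplectic toric manifold of dimension $2n$ has a torus fibre that meets each of its Hamiltonian images, in at least $2^n$ points if the intersection is transverse. We give a short proof without holomorphic curves. We apply the classical Morse–Bott inequality to a generating function for $N$ copies of the problem. This gives $2^{nN}\le O(N^{6m})\,p^N$, where $p$ is the number of intersection points and $m$ is the number of facets. We then take $N$-th roots.

## 1. Introduction

Let $X$ be a compact symplectic toric manifold of dimension $2n$, with moment polytope
$$P=\{u\in\mathbb R^n:\ \ell_i(u)\ge0,\ i=1,\dots,m\}.$$
Here $\ell_i$ is affine, and its linear part $v_i\in\mathbb Z^n$ is the primitive inward normal of the $i$-th facet. Write $L(u)$ for the Lagrangian torus over $u\in\operatorname{Int}P$. Consider the condition

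$(*)$ *each $v_i$ is a linear combination of those $v_j$ with $j\ne i$ and $\ell_j(u)\le\ell_i(u)$.*

**Theorem.** *Some $u\in\operatorname{Int}P$ satisfies $(*)$. For every such $u$ and every Hamiltonian diffeomorphism $\psi$ of $X$, the set $\psi(L(u))\cap L(u)$ is nonempty. If the intersection is transverse, it has at least $2^n$ points.*

This contains the main geometric theorem of [FOOO], Theorem 1.5, at full strength. There is no Fano, rationality or nondegeneracy hypothesis, and the fibre is located explicitly.

It also gives the same conclusion for every fibre that [FOOO] calls balanced, which is Proposition 4.12 there. Indeed, $(*)$ says that for each nonzero $\xi\in\mathbb Z^n$ the minimum of the $\ell_i(u)$ with $\langle\xi,v_i\rangle\neq0$ is attained at least twice. Kim and Lee [KL, Theorems A and B] showed that this characterizes the bulk-balanced fibres of [FOOO2], which include the balanced ones. This comparison is not used below. We do not reprove the statements of [FOOO] about Floer and quantum cohomology groups themselves, such as Theorems 1.3, 1.4 and 1.9. Our proof bypasses those groups.

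### Previous proofs

- The original proof uses Kuranishi structures, filtered $A_\infty$ algebras, the classification of holomorphic discs and an approximation by rational symplectic forms.
- Entov and Polterovich [EP] obtain a non-displaceable fibre from Hamiltonian Floer theory, without the bound $2^n$.
- Woodward [W] removed the virtual techniques by using quasimaps; see also [GW]. This approach still needs compactness and gluing for holomorphic discs and strips, together with $A_\infty$ algebras and bimodules.
- Abreu and Macarini [AM] and Marinković and Pabiniak [MP] reduce the problem to products of weighted projective spaces. They quote that case from Floer theory.
- Tamarkin [T] proved non-displaceability of the Clifford torus in $\mathbb{CP}^n$ by microlocal sheaf theory.

To my knowledge, every previous proof for general $X$ rests on holomorphic curves.

### What is new

The new contribution is the proof, which is finite-dimensional. Besides Delzant's construction, transversality and basic algebraic topology, it uses only the following classical result [Bo, Wa]. Cohomology has rational coefficients, and $\dim H^*$ denotes total dimension.

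**Morse–Bott inequality.** *Let $G$ be a smooth function on a complete Riemannian manifold, with regular values $s_0<s_1$. Suppose that every sequence in $G^{-1}[s_0,s_1]$ with $|dG|\to0$ has a convergent subsequence (the Palais–Smale condition). Suppose that the critical set in $G^{-1}[s_0,s_1]$ is a finite disjoint union of compact nondegenerate critical manifolds $C$. Then*
$$\dim H^*(\{G\le s_1\},\{G\le s_0\})\le\sum_C\dim H^*(C;o_C),$$
*where $o_C$ is the rank one orientation system of the negative normal bundle of $C$.*

The idea is as follows. Lift $\psi$ to a map $\Phi$ of $\mathbb C^m$. Intersection points become fixed points, on a prescribed torus, of $\Phi$ composed with a rotation by some angle $\theta\in T^m$. We would like to treat $\theta$ as a Lagrange multiplier and use the cohomology of $T^m$. This fails because loops of rotations have nonzero Maslov index, so a generating function cannot be periodic in $\theta$.

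With $N$ copies of $\Phi$, however, the rotations by the *relative* angles lie in the simply connected group $SU(N)^m$. These angles do range over a torus, of dimension $m(N-1)$. Only $m$ real multipliers remain. They can be handled crudely, since a loss polynomial in $N$ disappears on taking $N$-th roots.

Several ingredients are borrowed. Generating functions with rotation angles as multipliers are due to Givental [G], who used them for fixed points on toric manifolds. Formula (5) is a version of Chaperon's broken trajectories [Ch], in the form used by Allais [Al] following Théret [Th]. The linking argument is in the style of Benci and Rabinowitz [BR]. The choice of $u$ is the maximin construction of [FOOO, §9] and [M]. Using one circle for each value of $\ell_i(u)$ parallels [MP]. Taking powers to remove a loss is a familiar device in analysis, and Cartesian squares are used in [AM] for a related Floer-theoretic estimate.

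## 2. The fibre and the lift to $\mathbb C^m$

**Lemma 1.** *Some $u\in\operatorname{Int}P$ satisfies $(*)$.*

*Proof.* Sort the numbers $\ell_i(u)$ in increasing order. The sorted vector is continuous on the compact set $P$, so some $u$ maximizes it lexicographically. Its first entry is then positive, so $u$ is interior.

Suppose $(*)$ fails for $i$. Choose $\xi$ with $\langle\xi,v_i\rangle=1$ and $\langle\xi,v_j\rangle=0$ whenever $j\ne i$ and $\ell_j(u)\le\ell_i(u)$. For small $\varepsilon>0$, passing to $u+\varepsilon\xi$ raises $\ell_i$, fixes the other values that were at most $\ell_i(u)$, and keeps the rest above $\ell_i(u)$. The sorted vector increases, a contradiction. ∎

Now fix any interior $u$ satisfying $(*)$, and put $L=L(u)$ and $a_i=\ell_i(u)>0$. Suppose that $\psi(L)$ meets $L$ transversely in $p\ge0$ points. We must show $p\ge2^n$. This also proves non-displaceability, since an empty intersection is transverse.

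For $z\in\mathbb C^m$ and $\theta\in T^m=\mathbb R^m/\mathbb Z^m$, put
$$\mu(z)=(\pi|z_i|^2)_i,\qquad r_\theta z=(e^{2\pi\sqrt{-1}\,\theta_i}z_i)_i .$$
Let $K\subset T^m$ be the torus of dimension $m-n$ with Lie algebra $\mathfrak k=\{\lambda:\sum\lambda_iv_i=0\}$. By Delzant's theorem [D], up to a constant factor in the symplectic form,
$$X=\mu^{-1}(a+\mathfrak k^\perp)/K,\qquad L=\mu^{-1}(a)/K,$$
and $\mu$ induces the moment map of $X$.

Pull back a Hamiltonian generating $\psi$ to $\mu^{-1}(a+\mathfrak k^\perp)$, extend it to $\mathbb C^m$ with compact support, and average over $K$. Its time-one map $\Phi$ commutes with $K$ and induces $\psi$. It preserves the moment map of $K$, so $\delta=\mu\circ\Phi-\mu$ takes values in $\mathfrak k^\perp$.

**Lemma 2.** *There are a ball $\mathcal O$ about $a$ and smooth maps $\theta_1,\dots,\theta_p:\mathcal O\to\mathbb R^m$, bounded in $C^1$, with the following property. For $c\in\mathcal O$, the solutions $(z,\theta)\in\mathbb C^m\times T^m$ of*
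$$\Phi(z)=r_\theta z,\qquad\mu(z)=c\tag{1}$$
*form $p$ free $K$-orbits depending smoothly on $c$, with $\theta=\theta_\alpha(c)$ on the $\alpha$-th orbit. A solution $(\dot z,\dot\theta,\dot c)$ of the linearized equations has $\dot\theta=d\theta_\alpha(\dot c)$, and $\dot z$ is tangent to the orbit if $\dot c=0$.*

*Proof.* In polar coordinates, (1) says that $(\mu,\delta)(z)=(c,0)$ and $2\pi\theta=\arg\Phi(z)-\arg z$. The map
$$(\mu,\delta):(\mathbb C^*)^m/K\to\mathbb R^m\times\mathfrak k^\perp$$
is between manifolds of dimension $m+n$. The preimages of $(a,0)$ are the $p$ points of $L\cap\psi^{-1}(L)$. By transversality, $\delta|_L$ has invertible differential at these points, and hence so does $(\mu,\delta)$. Apply the inverse function theorem. Since $\mu$ is proper, no other solutions appear for $c$ near $a$. ∎

Let $S_1<\dots<S_q$ be the distinct values of the $a_i$, and put $S_0=0$. We use $(*)$ only to choose $\lambda^1,\dots,\lambda^q\in\mathfrak k\cap\mathbb Z^m$ with
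$$\lambda^k_i=0\ \text{ if }a_i>S_k,\qquad\lambda^k_i\ne0\ \text{ if }a_i=S_k.\tag{2}$$
This is possible because the first condition defines a rational subspace of $\mathfrak k$, which by $(*)$ lies in none of the hyperplanes $\{\lambda_i=0\}$ with $a_i=S_k$.

## 3. A generating function for $N$ copies

### Small maps

On a Hermitian space, write $\langle\cdot,\cdot\rangle$ for the real inner product and $J$ for multiplication by $\sqrt{-1}$. Call a symplectomorphism $\sigma$ *small* if $z\mapsto w=(z+\sigma z)/2$ is a diffeomorphism. This holds if $\|d\sigma-1\|\le1$ everywhere, or if $\sigma$ is unitary without eigenvalue $-1$.

The form $\langle J(z-\sigma z),dw\rangle$ is closed because $\sigma$ is symplectic. So a small map has a unique function $f_\sigma$ with
$$f_\sigma(0)=0,\qquad\nabla f_\sigma(w)=J(z-\sigma z).$$
By uniqueness, $f_\sigma$ is invariant under unitary maps that commute with $\sigma$.

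If $\sigma=U$ is unitary, then $f_U(w)=\frac12\langle Jz,Uz\rangle$. In particular,
$$f_{r_{-\theta}}(w)=-\sum_i\tan(\pi\theta_i)|w_i|^2.\tag{3}$$
Vary $U$ with $w$ fixed, and put $Z=Uz$. Then $-\dot z=\dot Z=\dot Uz+U\dot z$, so
$$\dot f_U(w)=-\tfrac12\langle J\dot Z,Z\rangle+\tfrac12\langle J\dot z,z\rangle=-\tfrac12\langle J\dot Uz,Uz\rangle.\tag{4}$$
The last expression makes sense for every path of unitary maps. For $U=r_{-\theta}$ it equals $-\langle\mu(z),\dot\theta\rangle$. By the product rule it is additive: its value for $U_2U_1$ at $z$ is its value for $U_1$ at $z$ plus its value for $U_2$ at $U_1z$.

### The chain of maps

Let $N$ be a large integer, and put $R=N^2$ and $D=2R+1$. Constants in $O(\cdot)$ do not depend on $N$. Let
$$B=\Big\{b=(b^1,\dots,b^N)\in(T^m)^N:\ \sum_jb^j=0\Big\}\cong T^{m(N-1)}.$$
For $t\in(-D/2,D/2)^m$ and $b\in B$, put $\theta^j=t+b^j$. The $\theta^j$ are local coordinates on the space of pairs $(t,b)$, and $\sum_j\theta^j=Nt$ in $T^m$.

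Let $K$ act diagonally on $(\mathbb C^m)^N$. We factor the map $(z^j)_j\mapsto(\Phi(r_{-\theta^j}z^j))_j$ into small $K$-equivariant maps $\sigma_0,\sigma_1,\dots$, depending smoothly on $(t,b)$ and applied in the following order.

1. The first $D$ maps each rotate every copy by $r_{-t/D}$.

2. Next come $O(N)$ unitary maps with product $(r_{-b^j})_j$. To find them, write $(r_{-b^j})_j$ as the product, over all $i$ and all $j\ge2$, of the matrices $\operatorname{diag}(e^{2\pi\sqrt{-1}s},e^{-2\pi\sqrt{-1}s})$ with $s=b^j_i$, acting on the coordinates $(z^1_i,z^j_i)$. As a function of $s\in\mathbb R/\mathbb Z$, this matrix is a contractible loop in $SU(2)$. Subdividing a smooth null-homotopy writes it as a product of a fixed number of loops close to the identity. These commute with $K$, which acts on this coordinate plane by scalars.

3. Last come a fixed number of maps $\varphi\times\dots\times\varphi$, obtained by subdividing the Hamiltonian isotopy of $\Phi$.

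Let $E=O(N)$ be the number of maps in steps 2 and 3. By appending an identity map if necessary, we make $E$ even.

Let $V$ be the space of cyclic sequences $x=(x_l)_{l\in\mathbb Z/(D+E)}$ in $(\mathbb C^m)^N$. Put $w_l=(x_l+x_{l+1})/2$, and define the $K$-invariant function
$$F(t,b,x)=N\langle a,t\rangle+\sum_l\Big(f_{\sigma_l}(w_l)+\tfrac12\langle x_l,Jx_{l+1}\rangle\Big).\tag{5}$$

### Derivatives of $F$

Define $z_l$ by $w_l=(z_l+\sigma_lz_l)/2$. Since $D+E$ is odd, $x\mapsto w$ is a linear isomorphism, so the $z_l$ are coordinates on $V$ for each $(t,b)$. We have
$$\nabla_{x_l}F=\tfrac12\nabla f_{\sigma_l}(w_l)+\tfrac12\nabla f_{\sigma_{l-1}}(w_{l-1})+J(w_l-w_{l-1})=J(z_l-\sigma_{l-1}z_{l-1}).\tag{6}$$
Derivatives in $(t,b)$ are taken at fixed $x$. By (4),
$$\nabla_tF=Na-\frac1D\sum_{l=0}^{D-1}\sum_j\mu(z_l^j).\tag{7}$$

Consider the submanifold on which $z_l=\sigma_{l-1}z_{l-1}$ for all $l\ne0$. It is cut out transversely, and it has coordinates $t$, $b$ and $z^j:=r_{-\theta^j}z_0^j$. On it, (6) and the additivity of (4) give
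$$\nabla_{x_0}F=\big(J(r_{\theta^j}z^j-\Phi(z^j))\big)_j,\qquad d_{(t,b)}F=\sum_j\langle a-\mu(z^j),d\theta^j\rangle.\tag{8}$$

### A subspace on which $F$ is explicit

Let $W\subset V$ be defined by $x_0=0$ and $x_l=0$ for $D\le l<D+E$. On $W$ the terms of (5) with $l\ge D$ vanish. Thus $F|_W$ involves neither $\Phi$ nor $b$.

Let $x_{l,i}\in\mathbb C^N$ collect the $i$-th coordinates of the $N$ components of $x_l$. On $W$ we have $x_D=x_0$, so we can expand
$$x_{l,i}=\sum_{\kappa=-R}^Re^{-2\pi\sqrt{-1}\,\kappa l/D}\,\hat x_{i\kappa}\qquad(0\le l\le D).$$
The only constraint on the coefficients $\hat x_{i\kappa}\in\mathbb C^N$ is that $\sum_\kappa\hat x_{i\kappa}=0$ for each $i$. By (3) and Parseval's identity,
$$F|_W=N\langle a,t\rangle+\sum_{i,\kappa}D\cos^2\frac{\pi\kappa}D\Big(\tan\frac{\pi\kappa}D-\tan\frac{\pi t_i}D\Big)|\hat x_{i\kappa}|^2.\tag{9}$$
We need only that the coefficient of $|\hat x_{i\kappa}|^2$ has the sign of $\kappa-t_i$.

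Let $W^+\subset W$ be defined by $\hat x_{i\kappa}=0$ for all $\kappa<0$. Then
$$F(0,b,x)\ge0\quad\text{for }x\in W^+.\tag{10}$$
Both $V$ and $W^+$ split according to the index $i$, into summands of complex dimension $N(D+E)$ and $NR$ respectively. Each summand of $V/W^+$ therefore has dimension
$$\nu=N(R+E+1)=O(N^3).$$

## 4. The topological lower bound

Put
$$d_k=\nu\cdot\#\{i:a_i=S_k\},\qquad\mathbb S=\prod_{k=1}^qS^{2d_k+1},\qquad Y=\mathbb S/T^q=\prod_{k=1}^q\mathbb{CP}^{d_k}.$$
Then $\dim H^*(Y)=\prod(d_k+1)=O(N^{3m})$.

The vectors $\lambda^k$ define a homomorphism $T^q\to K$, and hence a vector bundle $\mathcal V=(V\times\mathbb S)/T^q$ over $Y$. It has subbundles $\mathcal W^+\subset\mathcal W$ coming from $W^+\subset W$. Since $F$ is $K$-invariant, we may regard its variable $x$ as a point of $\mathcal V$.

The $i$-th coordinate of $\mathbb C^m$ gives a line bundle $\mathcal L_i$ over $Y$. Its Chern class is $\sum_k\lambda_i^k\eta_k$, where $\eta_k$ is a generator of $H^2(\mathbb{CP}^{d_k};\mathbb Z)$. By (2), if $a_i\ge S_k$, then $\mathcal L_i$ is pulled back from $Y_k=\prod_{k'\ge k}\mathbb{CP}^{d_{k'}}$.

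**Lemma 3.** *The bundle $\mathcal V/\mathcal W^+=\bigoplus_i\mathcal L_i^{\oplus\nu}$ has nonzero Euler class $e$.*

*Proof.* We compute the coefficient of $\prod_k\eta_k^{d_k}$ in $e=\prod_i(\sum_k\lambda_i^k\eta_k)^\nu$. By (2), exactly $d_1$ factors contain $\eta_1$, namely those with $a_i=S_1$. All of them must contribute $\eta_1$. Exactly $d_2$ of the remaining factors contain $\eta_2$, and so on. The coefficient is $\prod_k\prod_{a_i=S_k}(\lambda_i^k)^\nu\neq0$. ∎

**Lemma 4.** *Let $h_0=N(E+2)\sum_ia_i=O(N^2)$. There is a continuous family of sections $\zeta_t$ of $\mathcal V$, for $|t|\le R$, such that $F(t,b,\zeta_t(y))\le h_0+1$ for all $t,b,y$.*

*Proof.* For each $i$, with $a_i=S_k$ say, and each integer $\kappa$ with $-R<\kappa\le R$, choose a smooth section $\xi_{i\kappa}$ of $\mathcal L_i^{\oplus N}$ over $Y_k$. Choose them one at a time, in order of decreasing $a_i$. Make each one transverse to zero on $Y_k$ and on every intersection of zero sets of earlier sections, pulled back to $Y_k$. Then any $d$ of the sections with $a_i\ge S_k$ have common zero set of real codimension $2Nd$ in $Y_k$. In particular, this set is empty if $Nd>\dim_{\mathbb C}Y_k$.

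For a constant $C>0$, define $\zeta_t(y)\in\mathcal W$ by
$$\hat x_{i\kappa}=C\max(t_i-\kappa,0)\,\xi_{i\kappa}(y)\quad(\kappa>-R),\qquad\hat x_{i,-R}=-\sum_{\kappa>-R}\hat x_{i\kappa}.$$
Only modes with $\kappa<t_i$ occur. So the quadratic part of (9) is nonpositive, and it vanishes only if $\xi_{i\kappa}(y)=0$ whenever $-R<\kappa<t_i$.

Suppose it vanishes. For each $i$ there are at least $t_i+R-1$ such values of $\kappa$. Hence, for every $k$,
$$N\sum_{a_i\ge S_k}(t_i+R-1)\le\dim_{\mathbb C}Y_k=\sum_{a_i\ge S_k}N(R+E+1).$$
That is, $\sum_{a_i\ge S_k}(t_i-E-2)\le0$. Multiplying by $S_k-S_{k-1}$ and summing over $k$ gives $N\langle a,t\rangle\le h_0$.

The quadratic part is therefore strictly negative on the compact set of $(t,y)$ with $N\langle a,t\rangle\ge h_0+1$. It scales as $C^2$, so any sufficiently large $C$ works. ∎

We now confine $t$ to a ball. By Sard's theorem, choose a regular value $h\in[h_0+2,h_0+3]$ of $F$. Define a smooth function $\rho\geq 0$ on $\mathbb R^m$ by
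$$\rho(t)=2h\exp\Big(1-\frac1{1-|t|^2/R^2}\Big)\ \text{ if }|t|<R,\qquad\rho(t)=0\ \text{ otherwise}.$$
Since $h=O(N^2)$ and $R=N^2$, the first and second derivatives of $\rho$ are $O(1)$. Our Morse–Bott function is
$$G=\frac{F-h}{\rho}\qquad\text{on}\qquad M=\{|t|<R\}\times B\times\mathcal V.$$
It has $0$ as a regular value. Choose another regular value $s_0\in(-1,-\frac12)$.

**Proposition 5.** $\dim H^*(\{G\le0\},\{G\le s_0\})\ge2^{m(N-1)}$.

*Proof.* Let $A=\{0\}\times B\times\mathcal W^+\subset M$. By (10) and $\rho(0)=2h$, we have $G\ge-\frac12$ on $A$. Let $\Delta\subset\mathbb R^m$ be the ball $\{\rho\ge1\}$. By Lemma 4, $G\le-1/\rho$ on the graph of $\zeta$. So we have maps of pairs
$$(\Delta,\partial\Delta)\times B\times Y\xrightarrow{\ \zeta\ }(\{G\le0\},\{G\le s_0\})\hookrightarrow(M,M\setminus A).$$
Since $t\ne0$ on $\partial\Delta$, scaling $\zeta$ deforms the composite to the zero section through maps of pairs.

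The closed submanifold $A$ is the transverse zero set of the section $(t,\ x\bmod\mathcal W^+)$ of the oriented bundle $\mathbb R^m\oplus\mathcal V/\mathcal W^+$ over $M$. Let $\tau\in H^*(M,M\setminus A)$ be its Thom class. For $\beta\in H^*(B)$, the zero section pulls $\beta\smile\tau$ back to $\pm\,\omega_\Delta\times\beta\times e$, where $\omega_\Delta$ generates $H^m(\Delta,\partial\Delta)$.

By Lemma 3, this map is injective in $\beta$. It factors through the cohomology of the middle pair, and $\dim H^*(B)=2^{m(N-1)}$. ∎

## 5. The critical points

**Lemma 6.** *There is a complete metric on $M$ for which $G$ satisfies the Palais–Smale condition on $G^{-1}[-1,0]$.*

*Proof.* Let $g$ be the quotient of the standard product metric on $\mathbb R^m\times B\times V\times\mathbb S$. The metric $g/\rho^2$ is complete on $M$, because $\rho$ is bounded, Lipschitz, and zero on $|t|=R$. The norm of $dG$ in this metric is $|dF-G\,d\rho|_g$.

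Take a sequence in $G^{-1}[-1,0]$ along which this norm tends to zero. Then $dF$ is bounded along it. All the terms $\mu(z_l^j)$ in (7) have nonnegative entries, so $z_0$ is bounded. By (6), all the $z_l$ are bounded, and hence so is $x$. A subsequence therefore converges to a point with $|t|\le R$.

If $|t|=R$ at the limit, then $\rho$ and $d\rho$ vanish there, so $F=h$ and $dF=0$. This is impossible because $h$ is a regular value. ∎

**Proposition 7.** *For large $N$, the critical set of $G$ in $G^{-1}[-1,0]$ consists of at most $O(N^{3m})\,p^N$ nondegenerate critical manifolds. Each is a bundle over $Y$ with fibre $K^N$.*

*Proof.* We work on $\{|t|<R\}\times B\times V$ and show that the critical manifolds there are nondegenerate $K$-invariant copies of $K^N$. Each gives one nondegenerate critical manifold $(K^N\times\mathbb S)/T^q$ in $M$.

We have $G-s=(F-s\rho-h)/\rho$. So the critical points of $G$ with value $s$ are the critical points of $F-s\rho$ with value $h$, and the two Hessians are proportional there.

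*The critical points of $F-s\rho$.* Fix $s\in[-1,0]$. Since $N\,dt=\sum_jd\theta^j$, equations (6) and (8) reduce the critical point equations to
$$\Phi(z^j)=r_{\theta^j}z^j,\qquad\mu(z^j)=c:=a-\frac sN\nabla\rho(t)\qquad(j=1,\dots,N).\tag{11}$$
For large $N$ we have $c\in\mathcal O$. By Lemma 2, each $z^j$ lies on one of $p$ orbits, say orbit $\alpha_j$, and $\theta^j=\theta_{\alpha_j}(c)$. The relation $\sum\theta^j=Nt$ in $T^m$ becomes
$$t=\frac1N\Big(\gamma+\sum_j\theta_{\alpha_j}\big(a-\tfrac sN\nabla\rho(t)\big)\Big)\qquad\text{for some }\gamma\in\mathbb Z^m.\tag{12}$$
Call $(\alpha_1,\dots,\alpha_N,\gamma)$ the *label* of the critical point. Since $|t|<R$, we have $|\gamma|=O(N^3)$. So at most $O(N^{3m})\,p^N$ labels occur, for all $s$ together.

The right side of (12) has derivative $O(1/N)$ in $t$, so it is a contraction of $\mathbb R^m$ for large $N$. For each label, (12) thus has a unique solution $t(s)$, which is smooth in $s$. This solution determines $c$ and $b^j=\theta_{\alpha_j}(c)-t(s)$. Each $z^j$ ranges freely over its orbit. So when $|t(s)|<R$, the critical points with this label form one copy of $K^N$.

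*Nondegeneracy.* The kernel of the Hessian is the solution space of the linearization of (11). By Lemma 2, such a solution has $\dot\theta^j=d\theta_{\alpha_j}(\dot c)$. So $\dot t$ satisfies the linearization of (12), and $\dot t=0$ by the contraction property. Then $\dot c=0$, every $\dot\theta^j=0$, and every $\dot z^j$ is tangent to its orbit. The kernel is thus the tangent space of $K^N$.

*Each label contributes at most once.* Suppose $\rho(t(s))=0$ for some $s$. Then $\nabla\rho(t(s))=0$, so this point solves (12) for every $s$, and the label never occurs in $|t|<R$.

Otherwise the label gives a smooth family of critical tori of $F-s\rho$ for $s\in[-1,0]$. The critical value has $s$-derivative $-\rho(t(s))<0$, so it equals $h$ for at most one $s$. ∎

## 6. Proof of the theorem

Lemma 1 provides $u$, so it remains to show $p\ge2^n$.

The torus $K^N$ has a cell structure with $2^{(m-n)N}$ cells, and $Y$ is simply connected. By the Leray–Serre spectral sequence, each critical manifold in Proposition 7 has cohomology of total dimension at most
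$$2^{(m-n)N}\dim H^*(Y)=2^{(m-n)N}\,O(N^{3m})$$
with coefficients in any rank one local system.

By Lemma 6 and Proposition 7, the Morse–Bott inequality applies to $G$ on $[s_0,0]$. Together with Proposition 5, it gives
$$2^{m(N-1)}\le O(N^{6m})\;p^N\,2^{(m-n)N}$$
for all large $N$. Take $N$-th roots and let $N\to\infty$. This gives $2^m\le p\,2^{m-n}$, that is, $p\ge2^n$. ∎
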